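# Local Growth of Perfect Quasicrystalline Tilings

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper shows that Penrose tilings can be grown from a single tile by a local rule. The rule sees only which tiles are present within a fixed distance. Tiles need no decoration and are never removed, the patch never encloses a hole, and the possible outcomes are exactly the Penrose tilings that contain the seed.

The same holds for every primitive self-similar substitution tiling of the plane by polygons with finite local complexity, and for every canonical cut-and-project tiling of the plane with algebraic slope. The proof builds a self-simulating machine that paints hierarchical patterns, then stores the state of that machine in the shape of the growth front. It also shows that all Discrete Self-Similar Fractal Shapes weakly self-assemble in the aTAM. On the negative side, some computable slopes admit matching rules but no growth rule.

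## 1 Introduction

Local constraints can force global order. Mozes [15] and Goodman-Strauss [9] proved that very general substitution tilings are enforced by matching rules on decorated tiles. Fernique and Sablik [7] did the same for computable cut-and-project slopes. Such rules recognize a finished tiling, but they do not explain how to build one. A crystal grows one piece at a time, and the question of whether perfect aperiodic order can arise in this way from local decisions dates from the discovery of quasicrystals [10].

Two lines of results address it. The first is negative. Penrose [19] showed that his tilings have *deceptions* at all scales: patches that look correct within any prescribed radius and cannot be completed. He suggested that quasicrystal growth has a non-local ingredient. Dworkin and Shieh [5] extended the obstruction to general aperiodic tilings of the plane.

The second line adds only tiles that are forced by their surroundings. The rule of Onoda, Steinhardt, DiVincenzo and Socolar [18] stalls on "dead surfaces". To go on, it needs a global inspection, a risk of error or a defective seed [10]. Jeong [11] grows perfect Penrose layers on top of a defective one in three dimensions. Fernique and Galanov [6] grow the part of a golden octagonal tiling that a given finite pattern determines.

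This paper shows that the two standard families of planar quasicrystalline tilings can be grown exactly, from one tile, in a bounded radius. Deceptions show that a local rule cannot accept every locally correct addition. They do not stop a rule from keeping to patches it knows how to continue. Our rule leaves bumps on the boundary of the patch, reads them later, and buries them. Its radius is very large, it is active at one place at a time, and it is invariant under translations only. The result concerns what locality permits; it is not a model of any alloy.

The starting point is Becker's strict self-assembly of a Sierpinski carpet variant [1] (see also [2]). It uses a *self-describing circuit*, in which each gate is identified by the messages it receives. We extend this idea from finitely many kinds of block to blocks with descriptions of growing length, using the variable-zoom self-simulation of Durand, Romashchenko and Shen [4]. The resulting machine is a special kind of *turedo* [16]. Storing bits as bumps is familiar from temperature 1 self-assembly [3]. Moving a tiling onto a lattice by a small rational deformation is due to Sadun and Williams [20].

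Section 2 states the results. Section 3 introduces walkers, and Section 4 constructs the walker we need. Section 5 turns it into a rule on bare tiles. Section 6 shows that both families of tilings qualify, and ends with a slope that cannot be grown.

## 2 Definitions and statement of the main results

### 2.1 Notations

A *tile* is a translate of one of finitely many simple polygons. Each has a chosen interior point, its *anchor*. Two tiles are *adjacent* if they share a segment, and connectedness of sets of tiles refers to this relation. A *patch* is a finite set of tiles.

A *tiling space* is a nonempty translation-invariant set of tilings of the plane with *finite local complexity* (FLC). This means that for each radius, only finitely many patches of that radius occur, up to translation.

### 2.2 Growth rules

**Definition 1 (Growth rule).** A growth rule is a radius $r$ and a finite set of pairs $(V,t)$, where $V$ is a patch and $t$ a tile. The *view* of a patch $P$ from a tile $t$ consists of the tiles of $P$ anchored within distance $r$ of the anchor of $t$. The tile $t$ may be added to $P$ if its view and $t$ form a translate of one of the pairs.

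The rule *grows* a tiling space $Y$ from a tile $s$ if:

- every maximal sequence of additions starting from $\{s\}$ builds a tiling in $Y$;
- at each step of such a sequence, the tiles already placed form a connected set, and so do the tiles still to be placed;
- every tiling in $Y$ that contains $s$ is built by some such sequence.

### 2.3 Substitution and cut-and-project tilings

A *self-similar substitution* consists of finitely many labelled compact prototiles, each the closure of its interior, a linear similarity $Q$ of ratio $\lambda>1$, and a tiling $\omega(A)$ of $QA$ by translates of prototiles for each prototile $A$. Its space $X$ consists of the tilings whose patches all occur in some $\omega^j(A)$. We assume that $\omega$ is primitive and that $X$ has FLC.

A *substitution space* is a tiling space locally derived from such an $X$. That is, it is the image of $X$ under a translation-equivariant map whose output near a point depends only on the input within a fixed distance. The map may erase labels. Penrose's rhombus tilings, with or without arrows, and the chair tilings are examples.

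Let $E\subset\mathbb R^d$ be a plane and $p$ the orthogonal projection onto it, with the vectors $p(e_i)$ pairwise non-parallel. Suppose no integer point lies on the boundary of the *stripe* $E+\gamma+[0,1]^d$. Then the unit squares of $\mathbb Z^d$ inside the stripe project to a rhombus tiling $T_\gamma$ of $E$ [17]. The *cut-and-project space* $Y_E$ consists of the tilings each of whose patches occurs in some $T_\gamma$. The slope $E$ is *algebraic* if it has a basis with algebraic coordinates.

### 2.4 Describable patterns

A *pattern* is a map from $\mathbb Z^2$ to a finite set of colors.

**Definition 2 (Describable family).** Consider patterns $c_\xi$ indexed by $\xi\in\{0,1\}^{\mathbb N}$. The family is *describable* if for each $n$ there is a set of words of length $O(n^{1/20})$, called *descriptions*, each denoting a coloring of the $n\times n$ square, and if there are two multitape Turing machines running in time $O(n^{1/20})$:

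- **Start** is given a square of side $n$ that contains the origin, and reads $\xi$ from a tape. It outputs a description of $c_\xi$ on that square.
- **Zoom** is given $n$, a description and a subsquare. It outputs a description of the restriction to that subsquare.

All our applications run in time polynomial in $\log n$.

### 2.5 Quasicrystalline tilings can be grown

**Theorem 3.** *Let $Y$ be a substitution space, or a cut-and-project space with algebraic slope. For every tile $s$ occurring in $Y$, some growth rule grows $Y$ from $s$.*

We also obtain a result in Winfree's abstract Tile Assembly Model (aTAM). There, unit squares carry glues with strengths on their sides. At temperature 2, a square attaches wherever its matching glues have total strength at least 2.

**Theorem 4.** *Let $(c_\xi)$ be describable, with $c_\xi(0)$ independent of $\xi$. There is a temperature 2 aTAM system with a one-tile seed, and a coloring of its tile types, such that its terminal assemblies cover $\mathbb Z^2$ and display exactly the patterns $c_\xi$.*

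## 3 An abstract model: walkers

**Definition 5 (Walker).** A walker on a square grid has a finite alphabet $\Gamma$, a finite set of *messages*, and a function $\operatorname{Next}$. Each message specifies:

- an *entry* side and an *exit* side;
- possibly a *read* side, perpendicular to the entry side and distinct from the exit side;
- a symbol of $\Gamma$ to be shown on each side;
- whether it is a *coin message*.

Given $\xi$, the walker visits cells $B_0,B_1,\dots$. The cells $B_0$ and $B_1$ are fixed and adjacent. The cell $B_0$ has no message, and the message $m_1$ of $B_1$ is a function of a fixed number of initial bits of $\xi$. For $i\ge1$, the cell $B_{i+1}$ lies across the exit side of $B_i$, and
$$m_{i+1}=\operatorname{Next}(m_i,\sigma,b).$$
Here $\sigma$ is the symbol shown by the neighbor across the read side, if there is a read side. The bit $b$ is the next unused bit of $\xi$, and is consumed only if $m_i$ is a coin message.

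The walker is *sound* if, for every $\xi$, it visits each cell exactly once, enters each $B_i$ through its entry side, and reads from $B_i$ only cells $B_j$ with $0<j<i$.

**Proposition 6.** *Let $(c_\xi)$ be describable. There are an alphabet $\Gamma$ and integers $1=L_0<L_1<\cdots$ with the following property. For each $k$, there is a sound walker over $\Gamma$ on a grid of $L_k\times L_k$ blocks of $\mathbb Z^2$. Its messages have $O(L_k^{1/10})$ bits, and the message of a block determines $c_\xi$ on that block. The block $B_0$ contains the origin, away from its border if $k\ge2$.*

*Proof of Theorem 4 from Proposition 6.* Use the walker with $k=0$. Make one tile type for each triple $(m,\sigma,b)$ that occurs, colored as $m$ prescribes. Its entry glue carries $m$ and its exit glue carries $\operatorname{Next}(m,\sigma,b)$. Its read glue carries $\sigma$, and its other glues carry the symbols it shows. Each glue also records the direction in which its content travels.

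Symbols have strength 1. A message has strength 1 if it has a read side, and strength 2 otherwise. The seed and all the tile types for $B_1$ are joined by one special glue of strength 2.

Suppose an assembly is an initial part of a walk. Its entry and read glues are all covered, so a new tile can bind only through its own entry and read glues. It needs the entry glue to reach strength 2. So it attaches at the next cell of the walk, with the right message and the right symbol. Both values of a coin are available, since unused bits of $\xi$ are free. Hence the assembly sequences are exactly the walks. ∎

## 4 A self-simulating walker for describable patterns

This section proves Proposition 6. The walk through the children of a block computes one step of the walk on the level above. Cells must be colored as they are visited, so a block cannot wait for its own computation to learn its description. Its predecessor computes that description for it.

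### 4.1 The layout

Let $L_1$ be a large odd integer, and set $L_{k+1}=L_k^2$ for $k\ge1$. Put $O_0=\{0\}$. Let $O_{k+1}$ be the square of side $L_{k+1}$ that has $O_k$ in its south-west corner if $k$ is even, and in its north-east corner if $k$ is odd. These *origin blocks* exhaust $\mathbb Z^2$.

The blocks of level $k$ are the translates of $O_k$ by $L_k\mathbb Z^2$. A block $P$ of level $k+1$ has $N\times N$ *children*, where $N=L_{k+1}/L_k$ is odd.

A *frame* of $P$ is one of the eight ways of numbering its children by $(x,y)\in\{0,\dots,N-1\}^2$. It names the sides *near* ($y=0$), *far*, *left* ($x=0$) and *right*. The frame of $O_{k+1}$ has horizontal rows and puts $O_k$ at $(0,0)$. For any other block, the near side is the entry side, and the child $(0,0)$ is adjacent to the last child of the preceding block. At level 0, frames play no role.

**Order of the children.** The walk starts at $(0,0)$. It runs through even rows rightwards and odd rows leftwards, ending at $(N-1,N-1)$. This serves when $P$ exits on its far or right side.

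When $P$ exits on its left side, the last two rows form a *double row*. They are traversed together, one column at a time, from $(N-1,N-2)$ to $(0,N-1)$. This is possible because $N$ is odd.

In all cases the last child is in a corner and exits through the exit side of $P$. So the frame and exit side of a block determine the frame of its successor.

**Reads.** A child $(x,y)$ with $0<x<N-1$ reads towards $(x,y-1)$, except in a double row and in row 0 of an origin block. If $P$ reads on its right side, then so does its child $(N-1,1)$. If $P$ reads on its left side, then so does its child $(0,2)$. Every such read is perpendicular to the entry of the child and distinct from its exit.

**Lemma 7.** *These conventions arrange the blocks of each level in a path that starts at the origin block and visits every block once. Each read is of an earlier block other than the origin block.*

*Proof.* Work inside $O_K$, by descending induction on the level. The block $O_k$ exits east or west, so never through its near side. The paths through the children of successive blocks therefore join up, and the result does not depend on $K$.

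A child reads in one of three places:

- a non-corner child in the previous row of its parent;
- a non-corner child of its parent's predecessor;
- a child of the block that its parent reads.

All of these are earlier. None is an origin block, since an origin block is a corner child of another origin block. ∎

### 4.2 The computation inside a block

Fix a universal one-tape Turing machine $U$ with tape alphabet $\Gamma$, which simulates multitape programs with quadratic overhead. Give it three more instructions: flip a coin, consult an external symbol of $\Gamma$, and append a bit to a write-only *register*.

Inside a block $P$, the tape cells have indices $|j|\le N/5$; everything outside this range is blank. Put $c=(N-1)/2$. Row $y$ shows tape cell $j$ to row $y+1$ in column $c+j+1$ if $y$ is even, and in column $c+j$ if $y$ is odd.

Each tape cell is therefore read by one child and shown by the next child on the walk. So what a child shows depends only on its message, as Definition 5 requires. Row 0 reads the initial tape from the preceding block, which plays the part of row $-1$.

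The state of $U$, its head position and its register travel in the messages. From row 3 on, $U$ makes one step per row, when the walk reads the cell under its head. The external symbol is the one that $P$ reads, which was collected in row 1 or 2.

The input of $U$ occupies cells $0,1,\dots$. We will arrange that $U$ halts before row $N/8$, with its output in cells $-1,-2,\dots$ and the rest of the tape blank. The children then show the following symbols to the outside of $P$.

- If $P$ exits on its far side, the last row shows cell $j$ in column $c+j+1$, as usual.
- If $P$ exits on its left or right side, the child on that side in row $c+j+1$ shows cell $j$, which was picked up in the previous row.
- Along each side of $P$ other than its near and exit sides, all children show the symbol of $P$ for that side.

In the frame of the successor, both kinds of exit place cell $j$ in column $N-1-(c+j+1)=c-1-j$. The successor takes it as its cell $-1-j$. Thus the output of $P$ is the input of its successor.

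### 4.3 The messages

The *header* $h(P)$ of a block consists of its frame, its exit and read sides, the symbols it shows, and a description of $c_\xi$ on it. The message of a child $B$ of $P$ contains:

1. a program $\pi$, the number $L_1$ and the level of $B$;
2. the position of $B$ in $P$, and the entry side and frame of $B$;
3. the header $h(P)$;
4. the working data of Section 4.2: the state, head position and register of $U$, whether $U$ has moved in this row, the external symbol, and the tape symbols in transit;
5. if $P$ is an origin block, its input word, which row 0 uses in place of reading.

The message $m$ of $B$ determines the header of $B$, written $h(m)$. The sides and symbols come from the layout and the working data. The description comes from applying Zoom to that of $P$. The message is a coin message when $U$ is about to flip a coin at $B$.

If $B$ is not the last child of $P$, then $\operatorname{Next}$ updates fields 2 and 4 as described above. If $B$ is the last child, then $\operatorname{Next}$ treats the register as the header of the next parent. It outputs the *initial message* for that header, with position $(0,0)$, fresh working data and no input word. The definition of $\operatorname{Next}$ does not depend on $\pi$, which is only copied.

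Let $\ell_k=O(L_{k+1}^{1/20})$ be an increasing, easily computed bound on the number of bits that Start reads for $O_{k+1}$. The *first message* $\mu_k$ of level $k$ is that of the child $(1,0)$ of $O_{k+1}$. It has fresh working data. Its field 3 uses the description of $O_{k+1}$ given by Start, and its input word is $(\pi,L_1,k+1,\xi_1\cdots\xi_{\ell_k})$.

The program $\pi$ first computes a message $m^+$.

- On a message $m$, it consults the external symbol $\sigma$, flips a coin $b$ if $m$ is a coin message, and sets $m^+=\operatorname{Next}(m,\sigma,b)$.
- On the input word of $O_k$, it flips $\ell_k-\ell_{k-1}$ coins to extend the prefix of $\xi$, and sets $m^+=\mu_k$.

It then appends $h(m^+)$ to the register and outputs $m^+$.

**Time.** A message of level $k$ has length $O(z)$, where $z=L_{k+1}^{1/20}$. The program runs in multitape time $O(z^2)$, so $U$ needs $O(z^4)=O(L_{k+1}^{1/5})$ steps. None of the constants depends on $L_1$. A block of level $k\ge1$ has $N\ge L_{k+1}^{1/4}$ rows. So for $L_1$ large enough, $U$ halts before row $N/8$ at every level.

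### 4.4 Behavior of the walker

Say that a block *receives* $m$ if its first child has the initial message for $h(m)$ and its row 0 reads the input $m$. Sections 4.2 and 4.3 give the following two facts.

- The walk through the children of $O_k$, started with $\mu_{k-1}$, consumes the bits $\ell_{k-1}+1,\dots,\ell_k$ of $\xi$. The successor of $O_k$ then receives $\mu_k$.
- Suppose $P$ receives a message $m$ whose header is correct for $P$. Suppose also that the block $P$ reads, if any, shows $\sigma$ all along their common side. Then the children of $P$ consume one bit $b$ if $m$ is a coin message, and none otherwise. They show the symbols of $h(m)$ along the sides that may later be read, and the successor of $P$ receives $\operatorname{Next}(m,\sigma,b)$.

*Proof of Proposition 6.* The walker of level $k$ starts with $\mu_k$ and applies $\operatorname{Next}$. Fix $K$. We show by descending induction on $k<K$ that inside $O_K$ this walker follows the path of Lemma 7 with correct headers.

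For $k=K-1$, every message holds the header of $O_K$, whose description comes from Start. So the claim follows from the correctness of Zoom.

Suppose the claim holds at level $k+1$. Apply the first fact to $O_{k+1}$, then the second fact to each later block of level $k+1$ in turn. Lemma 7 ensures that the block being read is complete and shows its symbols. Each block therefore receives exactly its message in the walk of level $k+1$, and the two walks consume the same bits there. Its children hold its correct header, so their own headers are correct.

As $K$ is arbitrary, the walker is sound. For $k\ge1$, its messages have $O(L_{k+1}^{1/20})=O(L_k^{1/10})$ bits. ∎

## 5 From walkers to bare tiles

Fix a tiling space $Y$ and a seed $s$ anchored at the origin. We cut each tiling into clusters indexed by a square grid, and draw the walker's messages by filling or not filling clusters.

### 5.1 Pixels and clusters

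By FLC, the differences between anchors in tilings of $Y$ lie in a finitely generated group $M\subset\mathbb R^2$. This group is free abelian. So there are homomorphisms $f:M\to\mathbb Q^2$ arbitrarily close to the inclusion on a fixed basis. The *position* of a tile is the image of its anchor under $f$.

Follow a generic segment between two tiles whose anchors differ by $v$. This gives a path of $O(|v|+1)$ adjacent tiles that stays at bounded distance from the segment. Hence
$$|f(v)-v|\le\eta\,(|v|+1),\tag{1}$$
where $\eta$ tends to 0 as $f$ approaches the inclusion. In particular, for small $\eta$, distinct tiles have distinct positions. There is also a constant $\Delta$, independent of $f$, with two properties.

- Every point $y$ is within $\Delta$ of the position of a tile. Indeed, start with any tile, move its anchor by $y$ minus its position, and take the tile found there. By (1), an error $e$ becomes at most $\eta e+O(1)$. Iterate.
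- For any given $R$, if $\eta$ is small enough, two tiles with positions within $20R$ are joined by a path of tiles positioned within $\Delta$ of the segment between those positions.

Choose a large integer $R$, and then $f$. The *pixel* $q\in\mathbb Z^2$ is the square $R(q+[0,1)^2)$.

For $T\in Y$ containing $s$, let $c_T(q)$ record the tiles positioned within $10R$ of the pixel $q$, up to translation, together with their positions relative to $Rq$. There are finitely many colors, because $Y$ has FLC and $f(M)$ is discrete. The restriction of $c_T$ to a connected set of pixels determines the nearby tiles up to one translation.

**Definition 8.** The space $Y$ is *describable* if, for every seed, $M$ can be chosen so that the patterns $c_T$ form a describable family for all large $R$ and all $f$ close enough to the inclusion.

**Lemma 9.** *Each $T$ is partitioned into finite connected* clusters *$C(q)$ such that:*

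1. *all tiles of $C(q)$ are positioned within $R/100$ of the pixel $q$, and $C(q)$ contains all tiles positioned more than $R/100$ inside that pixel;*
2. *pixels that share a side have adjacent clusters;*
3. *$C(q)$ depends only on the tiles positioned within $2R$ of the pixel and on their relative positions.*

*Proof.* The tiles positioned at least $2\Delta$ inside the pixel $q$ are joined by paths of tiles positioned in that pixel. Among the tiles positioned in the pixel, let $K(q)$ be the component that contains them.

Every tile is at bounded graph distance from some $K(q)$, with a bound independent of $R$. Assign it to the nearest one, breaking ties by the lexicographic order on $q$. A shortest path from a tile to its $K(q)$ is assigned entirely to $q$, so the clusters are connected. Properties 1 and 3 hold for large $R$.

For property 2, take tiles near the centers of the two pixels and join them by a path close to the segment. By property 1, this path meets no third cluster. ∎

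Call a nonempty finite set of tiles, or of pixels, *solid* if it and its complement are both connected. By Lemma 9, a solid set of pixels gives a solid set of tiles.

**Lemma 10.** *Let $P\subsetneq P^+$ be solid subsets of $T$. There is $t\in P^+\setminus P$ such that $P\cup\{t\}$ is solid. It can be chosen as a translation-equivariant function of $P^+\setminus P$, the tiles adjacent to this set, and which of them belong to $P$.*

*Proof.* In the adjacency graph, contract $P$ to a vertex $a$ and $T\setminus P^+$ to a vertex $b$, and add the edge $ab$. The resulting finite graph depends only on the stated data.

It is 2-connected. Deleting $a$ leaves a contraction of $T\setminus P$, and deleting $b$ leaves a contraction of $P^+$. Deleting any other vertex removes a single tile, which cannot disconnect a tiling by simple polygons.

By the theorem of Lempel, Even and Cederbaum [12], the vertices of a 2-connected graph with an edge $ab$ can be ordered from $a$ to $b$ so that every other vertex has both an earlier and a later neighbor. Take the vertex that follows $a$. ∎

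To *fill* a pixel, we add the tiles of its cluster one at a time, applying Lemma 10 afresh at each step.

### 5.2 Writing on the growth front

Assume that $Y$ is describable. Take the walker of Proposition 6 for a large $k$. Its cells $B_0,B_1,\dots$ are squares of $S\times S$ pixels, with $S=L_k$. Number the symbols of $\Gamma$ from 2 to $|\Gamma|+1$.

In a set of pixels, a *tooth* is a pixel whose $3\times3$ neighborhood contains exactly itself and the three pixels on one side of it. The tooth points away from that side.

A *comb* is a line of $H$ teeth standing side by side and pointing the same way, with consecutive teeth at distance 2 or 3. Reading these distances from left to right, facing the way the teeth point, gives $H-1$ bits. Since messages have $O(S^{1/10})$ bits, for large $k$ we can choose $H$ so that a comb holds two messages and $10|\Gamma|+20<H<S/10$.

The *ring* of a cell is the cycle of its border pixels; the other pixels form its *interior*. For $i\ge1$, let $a$ be an end of the entry side of $B_i$ that is not on its read side, chosen by a fixed convention. Travel around the ring from $a$, starting away from the entry side. The *gap* is the last pixel but one of the exit side on this journey. We define two operations, which skip any pixel that is already full.

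**Opening $B_i$.**

1. Fill the ring from $a$ in the direction above, stopping just before the gap.
2. In $B_{i+1}$, against the middle third of the shared side, fill the teeth of a comb encoding $(m_i,m_{i+1})$. Its first tooth is at a fixed offset. Call it *comb $i+1$*.

**Closing $B_i$.**

1. Fill the rest of the ring except the gap, travelling from $a$ in the other direction.
2. Fill the interior row by row, each row in the same direction, ending at the interior corner next to the gap.
3. Fill the gap.
4. On each side other than the entry and exit, fill the pixel just outside the cell at distance $\sigma$ from the left end of that side, where $\sigma$ is the symbol shown there. This pixel is a *mark*.

The *intended growth* for $\xi$ first extends $\{s\}$ to all the clusters of $B_0$, by Lemma 10, and then opens $B_1$. This is the *initial phase*. Then, for $i=2,3,\dots$, *phase $i$* closes $B_{i-1}$ and opens $B_i$.

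Throughout phase $i$, comb $i$ is intact. So is the mark on the read side of $B_i$, because opening a cell never touches its read side.

**Lemma 11.** *From the completion of $B_0$ on, the set of full pixels is solid. The only combs it contains are complete intended combs.*

*Proof.* Each new pixel is adjacent to a full one, so the full pixels are connected.

In a cell that has not been opened, the full pixels are pairwise non-adjacent pixels of the ring, at distance at least 2 from the corners. So its empty pixels are connected, and they touch the empty pixels of the next cell.

Now consider the current cell. While its interior is empty, each empty pixel of the ring either touches the interior or is a corner with an empty neighbor on the ring. Later, the empty part of the interior stays connected and touches the gap. The gap touches an empty pixel of the next cell. Since the walk visits every cell, all the empty pixels are connected.

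It remains to locate the teeth. A tooth has just one full neighbor among its four. A pixel of $B_0$, or a full interior pixel, has at least two. Consider a pixel filled while travelling along a ring, away from the corners. If it is a tooth, it must point along the ring, so one of the three pixels behind it is in the interior. But the interior is filled only after both of its neighbors on the ring, a contradiction.

Hence every tooth belongs to an intended comb or lies within $|\Gamma|+2$ of a corner of a cell. The latter teeth are too few to form a comb, and they are far from the middle thirds. Distinct intended combs are also far from each other, and a partly built or partly buried one has fewer than $H$ teeth. ∎

By Lemmas 10 and 11, the intended growth is well defined and all its patches are solid. Call these patches *stages*.

During phase $i$, the next tile is determined by comb $i$, the mark being read, the coin if there is one, and the tiles currently present nearby. Indeed, the comb gives $m_{i-1}$ and $m_i$. These determine $c_T$ on both cells, hence all the clusters involved and the tiles adjacent to them. Together with the mark and the coin, they also determine $m_{i+1}$. So the list of pixels to fill is known, and we take the first that is not full.

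### 5.3 The growth rule

Choose $r$ much larger than $RS$. The rule consists of all pairs (view of a stage from its next tile, that tile), over all $\xi$. By FLC there are finitely many such pairs up to translation. The pixel grid is not drawn on the tiles, so we must check that a view cannot be mistaken for another.

**Lemma 12.** *Let $P$ and $P'$ be stages after the initial phase. Let $t$ be the next tile of $P'$, in its phase $i$. Suppose that $P$ and $P'+v$ have the same view from $t+v$. Then $P\cup\{t+v\}$ is a stage. Its parameter can be chosen to agree with that of $P$ on all bits used before the current phase of $P$.*

*Proof.* The two patches share a tile, so $v\in M$. The pixel grid of $P'+v$ is therefore that of $P$ shifted by $f(v)$. Pair the pixels of the two grids so that paired pixels are offset by at most $R/2$ in each coordinate.

*The same comb is present.* Paired pixels overlap in a square of side $R/2$. Each of the two tilings has a tile positioned near the center of that square. By Lemma 9, if a pixel in the view is full in one patch, then its partner is nonempty in the other.

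At most one pixel $q$ of $P$ is partly filled. So comb $i$ of $P'+v$, with its surroundings, appears in the set of full pixels of $P$, or in that set together with $q$. Lemma 11 applies to both sets. The comb is therefore an intended comb $j$ in the growth of $P$, and it holds the same two messages.

*The grids coincide.* Since the messages agree, the two tilings agree near the two cells concerned, cluster by cluster, up to a translation $w$. Choose a tooth whose $3\times3$ neighborhood avoids $q$. Let $C\subset P$ and $C'=C-w\subset P'+v$ be its two clusters. Measure the height of positions in the direction of the tooth.

A highest tile of $C$ is present in $P'+v$. It belongs there to a cluster of the $3\times3$ neighborhood of the tooth. It is more than $R/3$ above the three pixels behind the tooth, so it belongs to $C'$. Symmetrically, the highest tiles of $C'$ belong to $C$.

The two clusters thus have the same highest tiles. This finite nonempty set is invariant under $w$, so $w=0$. The two grids and their clusters therefore coincide near the two cells.

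*The next tile is correct.* It follows that comb $j$ is complete in $P$. Comb $j+1$ is not complete, because comb $i+1$ of $P'$ is not. Since comb $j$ is buried before comb $j+1$, the patch $P$ is in phase $j$. The two patches show the same comb, the same mark and the same nearby tiles. If they also use the same coin, they have the same next tile.

If the coins differ, change this bit in the parameter of $P$. Nothing changes until the new comb is started. From then on, that comb is built in the same surroundings as in the growth of $P'+v$, hence by the same steps. So the modified growth passes through $P$ and then adds $t+v$. ∎

**Theorem 13.** *Every describable tiling space can be grown from any of its tiles.*

*Proof.* The rule allows every intended growth, so every tiling in $Y$ that contains $s$ is built.

Conversely, we show that every reachable patch is a translate of a stage. Suppose the rule adds $t+v$ to a stage $P$, using a pair that comes from a stage $P'$. If both are past the initial phase, Lemma 12 applies. Otherwise one of them lies entirely in the view, surrounded by a wide empty margin. The other is connected, so $P=P'+v$, and again the result is a translate of a stage.

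Reachable patches are therefore solid, and the rule can always continue. In a maximal sequence the second case occurs only finitely often, since initial stages have bounded size. After that, Lemma 12 keeps the translation fixed and never changes a bit used in a completed phase. The parameters converge to some $\xi$, and the sequence builds a translate of the corresponding tiling. ∎

If every coin is fixed to 0, the same proof gives a rule that allows exactly one addition at each step.

## 6 Admissible tiling spaces

Theorem 3 follows from Theorem 13 and the two propositions of this section.

### 6.1 Substitutions

We use two standard facts about a primitive self-similar substitution with FLC [21]. First, $\omega$ maps $X$ onto $X$. Second, tiles have translation-equivariant *control points* $\kappa(t)$ such that $Q\kappa(t)$ is the control point of a tile of $\omega(t)$.

**Proposition 14.** *Substitution spaces are describable.*

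*Proof.* Let $Y$ be derived from $X$. The differences between control points generate a group $M_X$. It is finitely generated by FLC, and $QM_X\subset M_X$. So $Q$ acts on $M_X$ by an integer matrix, and $\lambda$ is algebraic. Anchors of derived tiles differ from nearby control points by finitely many vectors. Add these to $M_X$ to obtain $M$.

Chains of touching tiles show that (1) also holds for differences $v$ between control points. They also show that $v$ has coordinates $O(|v|+1)$ in a basis of $M_X$.

Given $T_0\in X$, choose $T_j\in X$ with $T_j=\omega(T_{j+1})$. The *supertiles of order $j$* are the sets $Q^jt$ for $t\in T_j$. The point $Q^j\kappa(t)$ is a control point of $T_0$. Its image under $f$ is the *position* of the supertile.

*Descriptions.* For a square of $n\times n$ pixels, put $j=\lceil\log_\lambda n\rceil$. List the supertiles of order $j$ positioned within $D\lambda^j$ of the square, where $D$ is a large constant. Record their labels, the differences between their control points, and their positions relative to the square. By (1) there are boundedly many of them, so this takes $O(\log n)$ bits. For large $D$ they cover all the tiles needed to derive $c_T$ on the square.

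*Zoom.* Discard the supertiles that are farther than $D\lambda^j$ from the subsquare. Substitute once, discard again, and repeat until the required order is reached. A supertile of order $j-1$ is positioned within $C\lambda^j$ of its parent, for a constant $C$. For large $D$ we have $D\lambda^{j-1}+C\lambda^j\le D\lambda^j$, so nothing needed is discarded. The lists stay bounded, and there are $O(\log n)$ steps of exact arithmetic.

*Start.* Let $\tau_0\in T_0$ contain the origin, and define $\tau_j\in T_j$ by $\tau_j\in\omega(\tau_{j+1})$. The *state* of order $j$ is the patch of $T_j$ of radius $A$ around the marked tile $\tau_j$, up to translation. There are finitely many states.

For large $A$, the state of order $j+1$ and the place of $\tau_j$ in $\omega(\tau_{j+1})$ determine the state of order $j$. Every state has such a parent, because $\omega$ is onto. Conversely, an infinite chain of parents gives nested legal patches of radius tending to infinity, hence a tiling in $X$ with its supertiles.

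Let the first bits of $\xi$ choose a state of order 0, placed so that $s$ is derived from it. There are finitely many choices. Let each further group of $O(1)$ bits choose a parent. Every tiling in $Y$ containing $s$ arises in this way. If $A$ is large compared with $D$ and $R$, the state of order $j$ contains all the supertiles to be listed for a square of side $n$ containing the origin. Their positions are computed along the chain in time polynomial in $\log n$. ∎

For the substitutions of [1], a simpler description suffices.

**Corollary 15.** *Every fixed point on $\mathbb N^2$ of a colored $w\times h$ substitution, with $w,h\ge2$, is displayed by a singly seeded aTAM system at temperature 2 and scale 1. In particular, every Discrete Self-Similar Fractal Shape with such a generator weakly self-assembles.*

*Proof.* Give empty positions, and those outside the quadrant, a blank color that substitutes to itself. Take the least $j$ with $\min(w,h)^j\ge n$. A square of side $n$ meets at most four supertiles of order $j$. Describe it by their colors and its offset. Start and Zoom follow $O(\log n)$ digits of the coordinates in bases $w$ and $h$. Apply Theorem 4. ∎

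### 6.2 Algebraic slopes

We use three tools.

- **Lenstra [13].** In fixed dimension, one can find an integer solution of a system of rational linear inequalities, or report that there is none, in polynomial time.
- **Frank and Tardos [8].** Given $w\in\mathbb Q^e$ and $N$, one can compute in polynomial time $\bar w\in\mathbb Z^e$ with $\|\bar w\|_\infty\le2^{4e^3}N^{e(e+2)}$, such that $w\cdot x$ and $\bar w\cdot x$ have the same sign for all $x\in\mathbb Z^e$ with $\|x\|_1<N$.
- **Liouville's inequality [14].** Fix a real number field and a basis of it over $\mathbb Q$. A nonzero element whose coordinates have $O(m)$ bits has absolute value at least $2^{-O(m)}$.

**Proposition 16.** *Cut-and-project spaces with algebraic slope are describable.*

*Proof.* Anchor each rhombus at its center and take $M=\frac12p(\mathbb Z^d)$. Lift $s$ to a square with a vertex at the origin of $\mathbb Z^d$. We may then assume $\gamma\in(-1,0)^d$.

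The open stripe is defined by finitely many inequalities $\varphi_i(v-\gamma)<b_i$ with algebraic coefficients. The *sign pattern of order $m$* of $\gamma$ lists the signs of $\varphi_i(v-\gamma)-b_i$ for the integer points with $\|v\|_\infty\le2^m$. We resolve zeros by moving $\gamma$ infinitesimally along a fixed rational vector on which no $\varphi_i$ vanishes. By compactness, the tilings in $Y_E$ containing $s$ are exactly those defined by the compatible sequences of sign patterns that contain the lift of $s$.

Liouville's inequality has two consequences.

- The offsets that realize a given pattern of order $m$ without zeros form a nonempty open polytope. Its facet normals come from a fixed finite set, and its vertices have $O(m+1)$ bits. So it contains a ball of radius $2^{-O(m+1)}$, and hence a dyadic point with $C(m+1)$ bits, for a constant $C$.
- For such a dyadic point, rounding to $O(m+1)$ bits gives integer affine forms with the signs of its pattern of order $m$. Lenstra's algorithm then tests whether two such points have the same pattern.

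At stage $m$, read a candidate point with $C(m+1)$ bits from $\xi$. Take it as $\gamma_m$ if it has the same pattern of order $m-1$ as $\gamma_{m-1}$, and otherwise put $\gamma_m=\gamma_{m-1}$. At stage 0, test instead that the lift of $s$ is present, and use a fixed default if it is not. The patterns of order $m$ of the points $\gamma_m$ form a compatible sequence, and every compatible sequence arises from some $\xi$.

*Descriptions.* Consider the lifted vertices whose projections are positioned within $20R$ of a given square of $n\times n$ pixels, in the maximum norm. By (1), they have diameter $O(n)$. Choose one of them, $v_0$, and record its position relative to the square. Describe the set of all of them by integer inequalities in $u=v-v_0$:

- one inequality for each $\varphi_i$;
- bounds of size $O(n)$ on the coordinates of $u$;
- bounds on the two coordinates of $f(p(u))$.

By the theorem of Frank and Tardos, applied to the vectors $(u,1)$, coefficients of $O(\log n)$ bits suffice. A rhombus is present exactly when its four lifted vertices are, so this determines $c_T$ on the square.

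*Zoom* tightens the bounds on $f(p(u))$ and finds a new $v_0$ by Lenstra's algorithm. It translates the system, intersects the coordinate bounds with those for the smaller size, and shortens the coefficients by the theorem of Frank and Tardos.

*Start* computes $\gamma_m$ for $m=\log_2 n+O(1)$, takes the integer forms of order $m$, and proceeds like Zoom. Both run in time polynomial in $\log n$. ∎

This completes the proof of Theorem 3.

### 6.3 A slope with matching rules but no growth rule

Every computable slope is enforced, up to bounded fluctuations, by matching rules on colored tiles [7]. The corresponding statement for growth is false.

A tiling by the three standard lozenges lifts to a stepped surface in $\mathbb R^3$. Let $Z_\alpha$ be the set of tilings whose lift stays at bounded distance from the plane with normal $(1,\alpha,\alpha^2)$.

**Theorem 17.** *There is a computable $\alpha\in[1,2]$ such that no growth rule grows any tiling space contained in $Z_\alpha$.*

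*Proof.* On lozenge tilings, a rule amounts to a finite table. List all pairs of a rule and a seed, each infinitely often. We compute nested closed rational intervals, starting from $I_0=[1,2]$.

At step $i$, run the $i$-th pair, always making the first allowed addition in a fixed order. If the run stops, or reaches a patch that has an overlap, is disconnected or has no consistent lift, the rule fails. In that case let $I_i$ be half of $I_{i-1}$.

Otherwise the patch acquires pairs of vertices whose lifted difference $v$ is arbitrarily long. The maximum of $|v_1+v_2x+v_3x^2|$ over $x\in I_{i-1}$ is a norm of $v$. So we eventually find $v$ and a subinterval $I_i$, at most half as long, on which $|v_1+v_2x+v_3x^2|>i$.

The intervals shrink to a computable $\alpha$. For any rule that does not fail, the chosen run contains differences $v$ with $|v\cdot(1,\alpha,\alpha^2)|$ unbounded. It therefore does not build a tiling in $Z_\alpha$. ∎
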